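# Weak* Solutions of the Navier–Stokes–Fourier Equations: Uniqueness with Vacuum in One Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the one-dimensional equations of a viscous, heat-conducting ideal gas have a unique global weak solution for data of finite energy. The initial density may vanish on sets of positive measure, may be unbounded, and may even be a singular measure. We ask only that the cumulative mass be Hölder continuous, as it is for every density in $L^p$, $p>1$. Following Miroshnikov and Young, we regard the specific volume as a Radon measure in the material variable. The constitutive laws are then linear in this measure, and a Green's function built from it provides the weight for our estimates.

## 1. Introduction

The basic model of a viscous, heat-conducting gas is the Navier–Stokes–Fourier system. For a polytropic ideal gas with constant transport coefficients, its one-dimensional Eulerian form is

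$$
\begin{aligned}
\rho_t+(\rho u)_y&=0,\\
(\rho u)_t+(\rho u^2+p)_y&=u_{yy},\\
(\rho E)_t+(\rho Eu+pu)_y&=(\kappa\theta+\tfrac12u^2)_{yy}.
\end{aligned}\tag{1.1}
$$

Here $\rho$, $u$ and $\theta$ are the density, velocity and temperature, $p=R\rho\theta$ and $E=\theta+\frac12u^2$. The constants $R,\kappa>0$ are arbitrary. We take $y\in\mathbb T=\mathbb R/\mathbb Z$; fixed insulated walls reduce to this case by reflection. After scaling and a Galilean transformation, the viscosity, specific heat and total mass equal one, and the total momentum vanishes.

When the initial density is bounded above and away from zero, this system is well understood. Kazhikhov and Shelukhin [8] constructed global smooth solutions with large data, and Serre [12] and Hoff [3] treated discontinuous data. Zlotnik and Amosov [15] and Jiang and Zlotnik [6] proved uniqueness for data in Lebesgue spaces; see also [14].

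Much less is known at vacuum, where the equations lose their time derivatives. Li [9] proved global existence and uniqueness for nonnegative density and $H^2$ data. For barotropic gases there are uniqueness theorems at lower regularity [1, 11, 16]. To our knowledge, it has remained open whether weak solutions of (1.1) with vacuum are determined by data of finite energy, even when the density is bounded.

In [10], Miroshnikov and Young treated the vacuum in inviscid Lagrangian gas dynamics by letting the specific volume be a measure $V$, whose atoms are vacuum intervals. The pressure sees only the absolutely continuous part of $V$, the fluxes remain functions, and the system becomes an ODE in a dual Banach space. The representation of vacuums by Dirac masses goes back to Wagner [13].

In this paper we use that idea to settle the uniqueness question. We assume only that $\rho_0$ is a probability measure and that, for some $a\in(0,1]$ and all intervals $I$,

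$$
\rho_0(I)\le C_0|I|^a,\qquad u_0\in L^2(\rho_0),\qquad 0\le\theta_0\in L^1(\rho_0),\qquad \theta_0\not\equiv0. \tag{1.2}
$$

Our main result, Theorem 6.2, is that **all such data have exactly one global weak solution**. There is no smallness or compatibility condition, and competing solutions are not assumed to have bounded density or to satisfy an entropy inequality. The solution depends continuously on the data in the weak* topology.

The starting point is to write the laws of Newton and Fourier without dividing by the specific volume. If $x$ is the material variable, $\sigma$ the stress and $J$ the energy flux, the system reads

$$
\begin{gathered}
V_t=u_x,\qquad u_t=\sigma_x,\qquad E_t=J_x,\\
u_x=\sigma V+R\theta,\qquad (\kappa\theta+\tfrac12u^2)_x=JV+R\theta u .
\end{gathered}\tag{1.3}
$$

The last two relations are identities between measures, and are linear in $V$. They make sense even when $V$ is purely atomic, as it is initially if $\rho_0$ is the Cantor measure.

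The difficulty is that diffusion in (1.3) has no single length scale. In time $\tau$ it reaches across a mass of order $\tau$ next to a vacuum, and across a much larger mass in a dense layer. Viscous heating is strongest where this length is short, while the pressure matters most where it is long. An unweighted estimate combines the two worst cases and does not close. We measure the local length by the Green's function of the string whose mass distribution is $V$ [7]. A power of this function slightly below one is almost concave, and so can serve as a weight.

We proceed as follows. Section 2 contains the calculus we need and the properties of the weight. In Section 3 we define weak* solutions, in Section 4 we construct regular ones, and in Section 5 we prove uniqueness. Section 6 returns to the Eulerian frame.

## 2. Preliminaries

We write $\|\cdot\|$ for the norm of $L^2(\mathbb T)$ and $\lambda$ for Lebesgue measure, and we identify $f\in L^1$ with $f\lambda$. The space $M=C(\mathbb T)^*$ of Radon measures embeds compactly in $H^{-1}$.

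### 2.1. Curves of measures

As in [10], $V\in W^{1,2}_{w*}(0,T;M)$ means that $V(t)-V(s)$ is the Gelfand (weak*) integral of a derivative $V'$ with $\|V'\|_M\in L^2(0,T)$. For $A\in L^\infty(0,T;C(\mathbb T))$ we define the distribution

$$A'V:=(AV)'-AV'.$$

**Lemma 2.1.** *Let $V\in W^{1,2}_{w*}(0,T;M)$. For $i=1,2$, let $A_i\in L^2(0,T;H^1)$ be bounded, with $F_i:=A_i'V\in L^2(0,T;H^{-1})$. Then*

$$(A_1A_2)'V=A_2F_1+A_1F_2,$$

*and this identity may be tested against any Lipschitz function of $x$.*

*Proof.* By polarization we may take $A_1=A_2=A$. We have

$$
\big[A^2V\big]_s^t=\big(A(t)+A(s)\big)\big[AV\big]_s^t-A(t)A(s)\big[V\big]_s^t. \tag{2.1}
$$

The brackets on the right are the time integrals of $AV'+F$ and of $V'$. Set $t=s+h$, test, and divide by $h$. Translations are continuous in $L^2(0,T;H^1)$, so as $h\to0$ we obtain $(A^2V)'=2A(AV'+F)-A^2V'$. ∎

**Lemma 2.2.** *Let $V_n\to V$ in the norm of $M$, where these measures are positive and $V$ charges every interval. Let $A_n,A\in C(\mathbb T)$, with $A_nV_n\to AV$ as distributions. If either $\|\partial_xA_n\|\le C$ or $\partial_xA_n\ge-C$, then $A_n\to A$ uniformly.*

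*Proof.* The $A_n$ are bounded. By the theorem of Arzelà–Ascoli or of Helly, any subsequence has a further subsequence converging everywhere to some $A_*$. Then $A_*=A$ $V$-a.e., hence on a dense set. Either $A_*$ is continuous or $A_*+Cx$ is monotone, so $A_*=A$ everywhere. In both cases the convergence is uniform. ∎

### 2.2. The diffusion length

Let $V_0$ be a probability measure on $\mathbb T$, extended periodically, such that

$$V_0(I)\ge c_0|I|^{1/a}\quad\text{for all intervals with } |I|\le1. \tag{2.2}$$

This is the Lagrangian form of the first condition in (1.2). We set

$$\nu=\frac a{1+a},\qquad \varepsilon=\frac\nu4.$$

Unless stated otherwise, constants in $\lesssim$ depend only on $R$, $\kappa$, $a$, $c_0$, the total energy and a final time $T$. We always take $0<\tau\le\tau_0$, where $\tau_0$ is small in terms of the same quantities.

Define $\ell=\ell_\tau$ by

$$
\frac1{\ell(x)}=\min\Big\{\int_{\mathbb R}f_x^2\,dx+\frac1\tau\int_{\mathbb R}f^2\,dV_0\;:\;f\in H^1(\mathbb R),\ f(x)=1\Big\}.
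$$

This is the diagonal of the Green's function of $-\partial_x^2+V_0/\tau$. The differential identity below is classical; see [2] for its use with Schrödinger operators.

**Lemma 2.3.** *The function $\ell$ has the following properties.*

1. *$\tau\lesssim\ell_\tau\lesssim\tau^\nu$, and $\ell_t\le\ell_\tau\le(\tau/t)\,\ell_t$ for $t\le\tau$.*
2. *$|\ell_x|\le1$, and $\displaystyle \ell_{xx}=\frac{2\ell}\tau V_0-\frac{1-\ell_x^2}{2\ell}$.*
3. *On the interval $I_x$ with center $x$ and length $\ell(x)$, we have $\ell\simeq\ell(x)$ and $V_0(I_x)\lesssim\tau/\ell(x)$.*
4. *If $V_0^n\rightharpoonup V_0$, then $\liminf\ell^n\ge\ell$ uniformly.*

*Proof.* A tent function gives the lower bound in (1). For the upper bound, either $f\le\frac12$ somewhere in $[x,x+r]$, or $f\ge\frac12$ throughout. Hence $1/\ell\gtrsim\min(1/r,\,r^{1/a}/\tau)$, and we take $r=\tau^\nu$. The comparison of $\ell_t$ and $\ell_\tau$ follows from the definition.

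Let $\varphi_\pm$ be the positive solutions of $\varphi_{xx}=\varphi V_0/\tau$ that decay at $\pm\infty$, normalized by $\varphi_-'\varphi_+-\varphi_-\varphi_+'=1$. The minimizer is a multiple of $\varphi_-$ to the left of $x$ and of $\varphi_+$ to the right, which gives $\ell=\varphi_+\varphi_-$. Since $\varphi_+'\le0\le\varphi_-'$, we get $|\ell_x|\le1$. We also have $1-\ell_x^2=-4\ell\varphi_+'\varphi_-'$, and differentiating $\ell$ twice gives (2).

Integrating (2) over $I_x$ gives (3). For (4), use compactly supported almost minimizers for $V_0$, and recall that the $\ell^n$ are equi-Lipschitz. ∎

Our weight and quadratic forms are

$$
\omega=\omega_\tau=\ell_\tau^{1-\varepsilon},\qquad
Q(A)=\int\omega\Big(A_x^2+\frac{A^2}{\ell^2}\Big)dx,\qquad
Q_0(B)=\int\Big(B_x^2+\frac{B^2}{\ell^2}\Big)dx.
$$

By Lemma 2.3(2), $|\omega_x|\le\omega/\ell$ and

$$\omega_{xx}\le\frac{2\omega}\tau V_0-\varepsilon(1-\varepsilon)\frac\omega{\ell^2}. \tag{2.3}$$

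Similarly, $r=\sqrt\ell$ solves $-r_{xx}+rV_0/\tau=r/(4\ell^2)$. Testing with $B^2/r$ yields the Hardy inequality

$$\frac14\int\frac{B^2}{\ell^2}\,dx\le\int B_x^2\,dx+\frac1\tau\int B^2\,dV_0. \tag{2.4}$$

Finally, Sobolev's inequality on $I_x$ and the bound $\ell\lesssim\tau^\nu$ give

$$
\|B\|_\infty^2\lesssim\tau^\nu Q_0(B),\qquad
\|\sqrt\omega A\|_\infty^2+\|A\|^2\lesssim\tau^\nu Q(A),\qquad
\|A\|_\infty^2\lesssim Q(A). \tag{2.5}
$$

## 3. Weak* solutions

### 3.1. Definition

We call $(V_0,u_0,\theta_0)$ *admissible* if $V_0$ is a probability measure satisfying (2.2), $u_0\in L^2$ has mean zero, and $0\le\theta_0\in L^1$ is not identically zero. We write $k=\frac12u^2$ and $e_0=\int E_0\,dx$. Let $\Psi_0$ and $\Phi_0$ be the primitives of $u_0$ and $E_0-e_0$ with mean zero.

We do not assume that $\sigma$ and $J$ are functions. Instead we use their time integrals $\Psi$ and $\Phi$.

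**Definition 3.1.** A *weak\* solution* on $(0,T)$ consists of a curve of positive measures $V\in W^{1,2}_{w*}(0,T;M)$, functions $u\in L^\infty(0,T;L^2)$ and $0\le\theta\in L^\infty(0,T;L^1)$, and potentials $\Psi,\Phi\in L^\infty(0,T;C(\mathbb T))$ with $\Psi_x=u$ and $\Phi_x=E-e_0$, such that

$$
V'=u_x,\qquad \Psi'V=u_x-R\theta,\qquad \Phi'V=(\kappa\theta+k)_x-R\theta u \tag{3.1}
$$

as distributions. The continuous representative of $(V,\Psi V,\Phi V)$ must equal $(V_0,\Psi_0V_0,\Phi_0V_0)$ at $t=0$. We also require:

- (a) $\operatorname{ess\,inf}_x\theta(t,x)>0$ for a.e. $t$;
- (b) $u_x=hV$, where $\int_\delta^T\!\int h^2\,dV\,dt<\infty$ for each $\delta>0$.

The first equation implies $u\in L^2(0,T;BV)$. Periodicity of $\Phi$ gives $\int E\,dx=e_0$, so $\|u\|+\|\theta\|_1\lesssim1$. A weak* solution can be restarted at almost every time.

### 3.2. Properties of weak* solutions

Set $Z(t)=\int_0^t\theta\,ds$. Part (2) of the next lemma is the representation formula of Kazhikhov and Shelukhin [8], read as an identity between measures.

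**Lemma 3.2.** *Every weak\* solution with admissible data has the following properties.*

1. *$\Psi(t)\to\Psi_0$ and $\Phi(t)\to\Phi_0$ uniformly, as $t\to0$ outside a null set.*
2. *We have*
$$
e^{-\Psi}V=e^{-\Psi_0}V_0+R\int_0^te^{-\Psi}\theta\,ds,\qquad V(t)\simeq V_0+Z(t). \tag{3.2}
$$
*In particular, for each $\delta>0$ there is $c_\delta>0$ with $V(t)\ge c_\delta\lambda$ for $t\ge\delta$.*
3. *$Z$ is bounded, and $\theta\in L^2((0,T)\times\mathbb T)$.*
4. *For a.e. $t$ we have $u_x=\sigma V+R\theta$ with $\sigma\in L^2(V)$. The function $D(t)=\int\sigma^2\,dV$ is integrable on each $(\delta,T)$, and*
$$\ell_\tau u(t)^2\lesssim1+\tau D(t)\quad\text{for a.e. } t\le\tau. \tag{3.3}$$

*Part (2) does not use the third equation of (3.1).*

*Proof.* Part (1) follows from Lemma 2.2, because $\|\Psi_x\|\lesssim1$ and $\Phi_x\ge-e_0$.

By Lemma 2.1 and induction, $(\Psi^n)'V=n\Psi^{n-1}(u_x-R\theta)$. Summing the exponential series gives $(e^{-\Psi}V)'=Re^{-\Psi}\theta$, which is the identity in (3.2). The oscillation of $\Psi$ in $x$ is $\lesssim1$, so $e^{-\Psi}\simeq z(t):=\int e^{-\Psi}dV$. Then $0\le z'\lesssim z$, so $|\Psi|\lesssim1$. This proves (3.2), and the lower bound on $V$ follows from (a).

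Integrating the third equation in time shows that $\kappa Z+\int_0^tk\,ds$ is bounded in $BV$, so $Z$ is bounded. Next, integrate (2.1) over $\mathbb T$ with $A=\Phi$, and set $W_{s,t}=\int_s^t(\kappa\theta+k)\,dr\in BV$. We obtain

$$
\Big[\int\Phi^2dV\Big]_s^t+\int\big(E(s)+E(t)\big)W_{s,t}\,dx\le C\int_s^t\big(1+\|u\|_{BV}\big)\,dr,
$$

with $C$ depending on the solution. Put $t=s+h$, divide by $h$ and integrate in $s$. Fatou's lemma gives $\iint E(\kappa\theta+k)\,dx\,dt<\infty$, which proves (3).

The first two claims of (4) follow from (b), (2) and (3). By (3.2) and Lemma 2.3,

$$V(t)(I_x)\lesssim\tau/\ell(x)\quad\text{for } t\le\tau. \tag{3.4}$$

Hence the oscillation of $u$ on $I_x$ is $\lesssim(\tau D/\ell)^{1/2}+1$. The average of $|u|$ there is $\lesssim\ell^{-1/2}$, and (3.3) follows. ∎

## 4. Regular solutions

### 4.1. A weighted energy inequality

The following inequality gives both our a priori bounds and our uniqueness estimate.

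**Lemma 4.1.** *Let $V$ belong to a weak\* solution. Suppose that $A$ satisfies the hypotheses of Lemma 2.1 locally in $(0,\tau)$, and that*

$$A'V=(\kappa A_x+f)_x+F .$$

*Then, for some $c>0$,*

$$
\frac d{dt}\int\omega A^2dV+c\,Q(A)\le\frac C\tau\int\omega A^2dV+C\int\omega f^2dx+2\langle F,\omega A\rangle. \tag{4.1}
$$

*The same holds with $(\omega,Q,\kappa)$ replaced by $(1,Q_0,1)$.*

*Proof.* By Lemma 2.1,

$$
\frac d{dt}\int\omega A^2dV+2\kappa\int\omega A_x^2\,dx
=\kappa\langle\omega_{xx},A^2\rangle+\langle u_x,\omega A^2\rangle-2\int f(\omega A)_x\,dx+2\langle F,\omega A\rangle.
$$

For the first term on the right we use (2.3) and $V_0\lesssim V$. For the second, integration by parts and (2.5) give

$$
|\langle u_x,\omega A^2\rangle|\lesssim\|u\|\,\|\sqrt\omega A\|_\infty\,Q(A)^{1/2}\lesssim\tau^{\nu/2}Q(A), \tag{4.2}
$$

which is absorbed for small $\tau$. The third is handled by Cauchy's inequality. When the weight is $1$, we use (2.4) in place of (2.3). ∎

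### 4.2. A priori estimates

Smooth data with $v_0,\theta_0>0$ and $V_0=v_0\lambda$ have a global smooth solution of (1.3), with $v,\theta>0$. This is the theorem of [8], whose proof applies equally to periodic data. Such a solution is a weak* solution, with $\Psi'=\sigma$ and $\Phi'=J$.

**Proposition 4.2.** *For $\tau\le\tau_0$, a smooth solution satisfies*

$$
\begin{gathered}
\tau D(\tau)\lesssim1,\qquad \|\ell_\tau E(\tau)\|_\infty\lesssim\tau^{-\varepsilon},\\
\int_{\tau/2}^\tau\Big(\|\sigma_x\|^2+\tau^{-\nu}\|\sigma\|_\infty^2\Big)dt\lesssim\tau^{-1},\\
\int_{\tau/2}^\tau\Big(\|J\|_\infty^2+\int\omega_\tau J_x^2\,dx\Big)dt\lesssim\tau^{-1-2\varepsilon}.
\end{gathered}\tag{4.3}
$$

*Proof.* Differentiate the last two relations of (1.3) in time, and use $\theta_t=J_x-u\sigma_x$. This gives

$$
\begin{aligned}
\sigma_tV&=(\sigma_x-RJ)_x+Ru\sigma_x-\sigma u_x,\\
J_tV&=\big(\kappa J_x+(1-\kappa)u\sigma_x\big)_x-RuJ_x+R(u^2-\theta)\sigma_x-Ju_x.
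\end{aligned}
$$

We work on $[\tau/4,\tau]$, and set

$$K(t)=\int\omega J^2dV,\qquad \Lambda=\sup_{[\tau/4,\tau]}\|\omega E\|_\infty .$$

Note that $\int\omega E^2dx\lesssim\Lambda$.

Apply Lemma 4.1 to both equations. As in (4.2), the terms $u\sigma_x$ and $\sigma u_x$ contribute $O(\tau^{\nu/2})Q_0(\sigma)$, while $uJ_x$ and $Ju_x$ contribute $O(\tau^{\nu/2})Q(J)$. We also have

$$
\|J\|^2\lesssim\tau^\nu Q(J),\qquad
\int\omega u^2\sigma_x^2\lesssim\Lambda Q_0(\sigma),\qquad
\int\omega|J|E|\sigma_x|\lesssim\big(\Lambda\,Q(J)\,Q_0(\sigma)\big)^{1/2}.
$$

It follows that

$$
D'+cQ_0(\sigma)\lesssim\frac D\tau+\tau^\nu Q(J),\qquad
K'+cQ(J)\lesssim\frac K\tau+\Lambda Q_0(\sigma). \tag{4.4}
$$

Testing the last two relations of (1.3) with $\sigma$ and $\omega J$, and using (2.5), we find

$$
\begin{aligned}
D&=-\int(u\sigma_x+R\theta\sigma)\,dx\lesssim Q_0(\sigma)^{1/2},\\
K&=-\int\big((\kappa\theta+k)(\omega J)_x+R\omega J\theta u\big)dx\lesssim\big(\Lambda Q(J)\big)^{1/2}.
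\end{aligned}\tag{4.5}
$$

Let $\chi$ be affine, with $\chi(\tau/4)=0$ and $\chi(\tau)=1$, and set

$$
X_\sigma=\tau D(\tau)+\tau\int_{\tau/4}^\tau\chi^2Q_0(\sigma)\,dt,\qquad
X_J=\tau K(\tau)+\tau\int_{\tau/4}^\tau\chi^2Q(J)\,dt.
$$

Multiply (4.4) by $\tau\chi^2$ and integrate. By (4.5) and Cauchy's inequality,

$$X_\sigma\lesssim1+\tau^\nu X_J,\qquad X_J\lesssim\Lambda(1+X_\sigma).$$

Hence, provided $\tau^\nu\Lambda$ is below a fixed constant,

$$X_\sigma\lesssim1,\qquad X_J\lesssim\Lambda. \tag{4.6}$$

We now bound $E$ at time $\tau$. By (3.3), $\ell u^2\lesssim1$. The average of $\kappa\theta+k$ on $I_x$ is $\lesssim1/\ell$. By (1.3) and (3.4), its oscillation there is at most

$$
\int_{I_x}|J|\,dV+R\int_{I_x}\theta|u|\,dx\lesssim\Big(\frac{\tau K}{\ell\omega}\Big)^{1/2}+\ell^{-1/2}.
$$

Since $\ell\le\omega$, we conclude that $\|\ell_\tau E(\tau)\|_\infty\lesssim1+\Lambda^{1/2}$.

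Finally, set $H(\tau)=\sup_{t\le\tau}t^\varepsilon\|\ell_tE(t)\|_\infty$. This is continuous, with $H(0+)=0$, and Lemma 2.3 gives $\Lambda\lesssim\tau^{-2\varepsilon}H(\tau)$. We have therefore shown that

$$H(\tau)\le C_1\big(1+H(\tau)^{1/2}\big)\quad\text{as long as}\quad\tau^{\nu-2\varepsilon}H(\tau)\le c_1,$$

where $C_1$ and $c_1$ are fixed. Since $\nu>2\varepsilon$, continuity gives $H\lesssim1$ on $(0,\tau_0]$. Then $\Lambda\lesssim\tau^{-2\varepsilon}$, and (4.3) follows from (4.6) and (2.5). ∎

Summing (4.3) over dyadic intervals, we obtain

$$
\int_0^\tau\|\sigma\|_\infty\,dt\lesssim\tau^{\nu/2},\qquad
\int_0^\tau t\,\|\sigma\|_\infty^2\,dt\lesssim\tau^\nu. \tag{4.7}
$$

By (3.2), $V(t_1)$ satisfies (2.2) uniformly for $t_1\le T$. These estimates can thus be restarted at any such $t_1$, with $\ell$ formed from $V(t_1)$. Since $\frac d{dt}\int k\,dx=-D-R\int\sigma\theta\,dx$, we also get

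$$\int_0^T\big(\|\sigma\|_\infty+D\big)\,dt\lesssim1. \tag{4.8}$$

### 4.3. Existence

**Definition 4.3.** A global weak* solution is *regular* if $\sigma=\Psi'$ and $J=\Phi'$ belong to $L^2_{loc}((0,\infty);H^1)$, if (4.8) holds, and if (4.3) holds for a.e. $\tau\le\tau_0$ after restarting at any time $t_1\in[0,T]$, for each $T$.

**Theorem 4.4.** *All admissible data have a regular solution.*

*Proof.* Mollify the data, and add $1/n$ to the temperature. Mollification preserves (2.2). The corresponding smooth solutions satisfy the estimates above uniformly in $n$. Moreover $V_0^n\rightharpoonup V_0$, and the initial potentials converge uniformly.

On $[\delta,T]$, the fluxes $\sigma^n$ and $J^n$ are bounded in $L^2H^1$. The functions $u^n$ and $\theta^n$ are bounded in $L^\infty$, in $H^1L^2$ and in $L^2BV$. Along a subsequence, then, $u^n$ and $\theta^n$ converge in $C([\delta,T];L^2)$, and $\sigma^n$ and $J^n$ converge weakly. Also

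$$V^n=V_0^n+\partial_x\int_0^tu^n\,ds\to V\quad\text{in } C([0,T];H^{-1}).$$

The products $\sigma^nV^n$ and $J^nV^n$ therefore converge, and the limit satisfies (1.3).

By (4.8), $u^n$ is bounded in $L^2(0,T;BV)$. Equations (3.1) then show that $V^n$, $\Psi^nV^n$ and $\Phi^nV^n$ are uniformly $\frac12$-Hölder continuous on $[0,T]$, as curves of distributions, and that the potentials are uniformly bounded. The limit thus satisfies (3.1) and takes on the data.

The bounds (4.3) and (4.8) pass to the limit by lower semicontinuity. Here we use Lemma 2.3(4) for the weights, and the formula $D=\sup_f\int(2f\sigma-f^2)\,dV$, the supremum being over continuous $f$. Condition (b) follows, because for $t\ge\delta$ the temperature is bounded and, by Lemma 3.2(2), it remains only to check (a).

For smooth solutions,

$$\theta_t=(\kappa\theta_x/v)_x+\sigma^2v+R\sigma\theta .$$

By (4.8), $\int\theta\,dx\ge c>0$ on $[0,T]$, uniformly in $n$. Set $w=-\int\log\theta\,dx$ and $L=-\log\min_x\theta$, so that $-C\le w\le L$. Since $\int v\,dx=1$, the square of the oscillation of $\log\theta$ is at most $\int\theta_x^2/(v\theta^2)\,dx$. Hence

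$$w'\le-\kappa(L-C)_+^2+R\|\sigma\|_\infty .$$

This Riccati inequality gives first $w(t)\le C+1/(\kappa t)$, and then $\int_\delta^TL_+^2\,dt\le C_\delta$. Fatou's lemma yields (a) for the limit. ∎

## 5. Uniqueness

### 5.1. The difference of two solutions

We first compare a weak* solution with a regular one, under either of two extra hypotheses. We then show that these can be removed.

**Proposition 5.1.** *Let $(V,u,\theta)$ be a weak\* solution, and let $(\bar V,\bar u,\bar\theta)$ be a regular solution with the same data. The two agree for a short time, provided that either*

- *(I) $tD(t)$ is essentially bounded near $t=0$; or*
- *(II) $V_0\ge c\lambda$ for some $c>0$, and $D\in L^1(0,T)$.*

*Proof.* In this proof constants may depend on the two solutions, but not on $\tau$. We write $\hat f=f-\bar f$, and set

$$
B=\hat\Psi,\qquad A=\hat\Phi,\qquad \xi=\int_0^t\hat u\,ds,\qquad d(t)=\frac1t\int_0^t\|\hat u\|^2ds .
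$$

Then $B_x=\hat u$, $A_x=\hat\theta+\hat k$ and $\hat V=\xi_x$. Subtracting the equations gives

$$
\begin{aligned}
B'V&=B_{xx}-R\hat\theta-\bar\sigma\hat V,\\
A'V&=\big(\kappa A_x+(1-\kappa)\hat k\big)_x-Ru\hat\theta-R\bar\theta\hat u-\bar J\hat V.
\end{aligned}\tag{5.1}
$$

By Lemma 3.2, both $A$ and $B$ satisfy the hypotheses of Lemma 4.1 and tend uniformly to zero as $t\to0$. When we integrate (4.1) over $(0,\tau)$, Gronwall's inequality removes the first term on its right side.

Set $t_j=2^{-j}\tau$ for $j\ge0$. Then

$$
\int_{t_{j+1}}^{t_j}\|\hat u\|^2dt\le t_j\,d(t_j),\qquad \|\xi(t)\|^2\le t_j^2\,d(t_j)\quad\text{for } t\le t_j. \tag{5.2}
$$

*The momentum equation.* Integrating by parts and using (2.5),

$$
|\langle\bar\sigma\hat V,B\rangle|\lesssim\|\xi\|\big(\|\bar\sigma\|_\infty+\tau^{\nu/2}\|\bar\sigma_x\|\big)Q_0(B)^{1/2}.
$$

By (4.3) and (5.2), this term contributes $O(\tau^\nu)\sum_jt_jd(t_j)$ to the integrated inequality.

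We estimate $\hat\theta$ in two ways. First, $|\langle\hat\theta,B\rangle|\lesssim\|B\|_\infty\lesssim(\tau^\nu Q_0(B))^{1/2}$. As $d$ is bounded, Lemma 4.1 gives

$$\tau d(\tau)\le\int_0^\tau Q_0(B)\,dt\lesssim\tau^{1+\nu}.$$

Hence the quantity

$$N=N(\tau):=\sup_{t\le\tau}t^{-\nu}d(t)$$

is finite. Second, writing $\hat\theta=A_x-\hat k$, we have

$$
|\langle\hat\theta,B\rangle|\lesssim\|A\|\,\|B_x\|+\|B\|_\infty\|\hat u\|
\lesssim\big(\tau^\nu Q(A)Q_0(B)\big)^{1/2}+\tau^{\nu/2}Q_0(B).
$$

Therefore

$$
\tau d(\tau)\lesssim\tau^\nu\,\mathcal E+\tau^{1+2\nu}N,\qquad\text{where}\quad
\mathcal E:=\int_0^\tau\Big(Q(A)+\int\omega\hat k^2dx\Big)dt. \tag{5.3}
$$

Here $\mathcal E<\infty$, by Lemma 3.2(3) and because $u,\bar u\in L^\infty L^2\cap L^2L^\infty$.

*The energy equation.* By (2.5), the last three terms of (5.1) satisfy

$$
\begin{aligned}
|\langle u\hat\theta,\omega A\rangle|&\lesssim\tau^{\nu/2}\Big(Q(A)+\int\omega\hat k^2\Big),\\
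|\langle\bar\theta\hat u,\omega A\rangle|&\lesssim Q(A)^{1/2}\,\|\hat u\|\Big(\int\omega\bar\theta^2\Big)^{1/2},\\
|\langle\bar J\hat V,\omega A\rangle|&\lesssim Q(A)^{1/2}\,\|\xi\|\Big(\|\bar J\|_\infty^2+\int\omega\bar J_x^2\Big)^{1/2}.
\end{aligned}
$$

Since $\omega_\tau\le(\tau/t)\omega_t$ and $\omega_t\lesssim t^{-\varepsilon}\ell_t$, the bounds (4.3) give

$$
\int\omega\bar\theta^2\,dx\lesssim\tau t^{-1-2\varepsilon},\qquad
\int_{t_{j+1}}^{t_j}\Big(\|\bar J\|_\infty^2+\int\omega\bar J_x^2\Big)dt\lesssim\tau t_j^{-2-2\varepsilon}.
$$

Next, $\hat k=\frac12(u+\bar u)\hat u$. By (3.3) and $t\bar D(t)\lesssim1$,

$$\int\omega\hat k^2dx\lesssim\tau^{1-\varepsilon}\big(t^{-1}+D\big)\|\hat u\|^2 .$$

We insert these bounds in (4.1) and use (5.2), to get

$$
\begin{aligned}
\mathcal E&\lesssim\tau\sum_jt_j^{-2\varepsilon}d(t_j)+\tau^{1-\varepsilon}\int_0^\tau D\|\hat u\|^2dt\\
&\lesssim\tau^{1+\nu-2\varepsilon}N+\tau^{1-\varepsilon}\int_0^\tau D\|\hat u\|^2dt .
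\end{aligned}\tag{5.4}
$$

We claim that, for small $\tau$,

$$\mathcal E\lesssim\tau^{1+\nu-2\varepsilon}N. \tag{5.5}$$

*Case (I).* Here $\int_0^\tau D\|\hat u\|^2dt\lesssim\sum_jd(t_j)\lesssim\tau^\nu N$, and (5.5) follows.

*Case (II).* Now $\lambda=\varrho V_0$ with $\varrho$ bounded. By Lemma 3.2, $V=jV_0$ with $j\simeq1$, and similarly for $\bar V$. The equations for $j$ and $\Psi j$ show that $\Psi'=\sigma$ in $L^2(0,T;L^2(V_0))$, and

$$\hat u_x=\hat j'\,V_0,\qquad \hat j'=j\hat\sigma+\bar\sigma\hat j+R\varrho\hat\theta .$$

Set $S^2=\int_0^\tau\!\int\hat\sigma^2dV_0\,dt$ and $\Theta^2=\int_0^\tau\|\hat\theta\|^2dt$. Since $\bar\sigma\in L^1L^\infty$, Gronwall's inequality gives

$$\|\hat j(t)\|_{L^2(V_0)}\lesssim t^{1/2}(S+\Theta).$$

Consider the Hilbert space of functions $f$ on $\mathbb T$ with $f_x=\tilde fV_0$ and $\tilde f\in L^2(V_0)$. It contains the Lipschitz functions, so it is dense in $L^2$. The function $\hat u$ is square integrable in time with values in this space, and $\hat u'=\hat\sigma_x$ is square integrable with values in its dual. By the Lions–Magenes lemma, $\hat u$ is continuous in $L^2$, with $\hat u(0)=0$ and

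$$\frac12\frac d{dt}\|\hat u\|^2=-\int\hat\sigma\,\hat j'\,dV_0 .$$

Using (4.7), we obtain

$$\sup_{t\le\tau}\|\hat u\|^2+S^2\lesssim S\Theta+\tau^{\nu/2}S(S+\Theta),$$

so $\sup_{t\le\tau}\|\hat u\|^2\lesssim\Theta^2$. Because $\omega\gtrsim\tau^{1-\varepsilon}$, we have $\Theta^2\lesssim\tau^{\varepsilon-1}\mathcal E$. The last term in (5.4) is thus $\lesssim\mathcal E\int_0^\tau D\,dt$, which is absorbed for small $\tau$. This proves (5.5).

*Conclusion.* Combining (5.3) and (5.5), we get

$$\tau^{-\nu}d(\tau)\lesssim\tau^{\nu-2\varepsilon}N(\tau)=\tau^{\nu/2}N(\tau).$$

Taking the supremum over $\tau\le\tau_1$ gives $N(\tau_1)\lesssim\tau_1^{\nu/2}N(\tau_1)$. Hence $N(\tau_1)=0$ for small $\tau_1$. Then $\mathcal E=0$ as well, and $\hat u$, $\hat\theta$, $\hat V$, $A$ and $B$ all vanish. ∎

### 5.2. Removing the extra hypotheses

**Theorem 5.2.** *Every weak\* solution with admissible data coincides with the regular solution of Theorem 4.4.*

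*Proof.* We first note that in case (II) the two solutions agree on all of $(0,T)$. Indeed, suppose that they agree up to time $t_1$. The continuous curves $(V,\Psi V,\Phi V)$ then agree at $t_1$, and hypothesis (II) holds there by (3.2). We can therefore apply Proposition 5.1 again.

Now take any weak* solution. By Lemma 3.2, for a.e. $t_0>0$ the solution restarted at $t_0$ has admissible data and satisfies (II). It is therefore regular, and

$$D(t_0+s)\le C/s\quad\text{for a.e. } s\le\tau_0.$$

Here $C$ and $\tau_0$ are independent of $t_0$, since $V(t_0)\gtrsim V_0$ and the energy is conserved. Letting $t_0\to0$, we obtain hypothesis (I).

The solution thus agrees with the regular one for a short time. Restarting within that time and using case (II) completes the proof. ∎

## 6. The Eulerian frame

### 6.1. Weak solutions

**Definition 6.1.** A *weak solution* of (1.1) on $(0,T)$ is a distributional solution $(\rho,u,\theta)$, with $\rho\ge0$, such that:

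- $\rho,\ \rho E\in L^\infty(0,T;L^1)$ and $u\in L^2(0,T;W^{1,1})$;
- $u\in L^2(\delta,T;H^1)$ and $\theta\in L^1((\delta,T)\times\mathbb T)$ for each $\delta>0$;
- $\operatorname{ess\,inf}_y\theta(t,y)>0$ for a.e. $t$;
- $(\rho,\rho u,\rho E)(t)\rightharpoonup(\rho_0,\rho_0u_0,\rho_0E_0)$ as measures, as $t\to0$.

The positivity of $\theta$ holds whenever $\log\theta\in L^2(\delta,T;H^1)$ for each $\delta>0$, which is part of the usual bound on entropy production.

**Theorem 6.2.** *For all data satisfying (1.2), system (1.1) has a global weak solution, and this is the only weak solution on any interval $(0,T)$. The functions $\rho$, $u$ and $\theta$ are bounded on $[\delta,T]\times\mathbb T$ for each $\delta>0$. Moreover, vacuum is neither created nor destroyed: for $0<t\le T$,*

$$\big|\{\rho(t)=0\}\big|\simeq\big|\{d\rho_0/dy=0\}\big|. \tag{6.1}$$

*Proof.* Let $m_0$ be a primitive of $\rho_0$, and let $V_0$ be the image of Lebesgue measure under $m_0$. Then (1.2) implies (2.2). Expressing $u_0$ and $\theta_0$ as functions of $x=m_0(y)$, we obtain admissible data.

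*Uniqueness.* Given a weak solution, the conservation laws provide potentials $m$, $\psi$ and $\phi$ with

$$
\begin{aligned}
m_y&=\rho,& m_t+um_y&=0,\\
\psi_y&=\rho u,& \psi_t+u\psi_y&=u_y-p,\\
\phi_y&=\rho(E-e_0),& \phi_t+u\phi_y&=(\kappa\theta+k)_y-pu .
\end{aligned}
$$

The functions $m-y$, $\psi$ and $\phi$ are periodic. The mean of $m-y$ is constant, and the means of $\psi$ and $\phi$ have integrable time derivatives. All three are therefore bounded and have limits in $L^1$ as $t\to0$. We choose the additive constants so that the potentials start from $m_0$, $\Psi_0\circ m_0$ and $\Phi_0\circ m_0$.

Let $V(t)$ be the image of Lebesgue measure under $m(t,\cdot)$. Since $\psi_y$ and $\phi_y$ vanish where $\rho$ does, we can write $\psi=\Psi(t,m)$ and $\phi=\Phi(t,m)$. We also regard $u$ and $\theta$, which are defined $\rho$-a.e., as functions of $x=m$. Under $m$, the measure $p\,dy$ has image $R\theta\lambda$, and $u_y\,dy$ has image $u_x$. The latter gives $V'\in L^2_{w*}(0,T;M)$ below, as well as condition (b).

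For $g=1$ or $g=\psi$, and smooth $\varphi$, the chain rule in $W^{1,1}$ gives

$$
\frac d{dt}\int\varphi(m)\,g\,dy=\int\varphi(m)\big(gu_y+g_t+ug_y\big)\,dy .
$$

These are the first two equations of (3.1). By Lemma 3.2(2), $\rho$ is then bounded for $t\ge\delta$. Hence $\varphi(m)$ is Lipschitz in $y$, with time derivative in $L^2L^\infty$, and by mollification it is an admissible test function in the equation for $\phi$. This gives the third equation of (3.1). We have obtained a weak* solution, which is unique by Theorem 5.2.

Now $V$ and the mean of $m-y$ determine $m$. Two weak solutions therefore have the same $\rho$, and the same $u$ and $\theta$ where $\rho>0$. By (1.1), the differences of $u$ and of $\kappa\theta+k$ have vanishing second derivative in $y$. They are thus constant in $y$, and so vanish everywhere.

*Existence.* Take the regular solution. Let $X_0$ be the monotone inverse of $m_0$, and set $X=X_0+\int_0^tu\,ds$, so that $X_x=V$. Let $m(t,\cdot)$ be the inverse of $X(t,\cdot)$. By Lemma 3.2, $\rho:=m_y$ is bounded for $t\ge\delta$.

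Set $p=R\rho\,\theta(m)$. By the last two relations of (1.3), there are continuous periodic functions $\tilde u$ and $\tilde\theta$ which equal $u(m)$ and $\theta(m)$ $\rho$-a.e., and which satisfy

$$\tilde u_y=\sigma(m)+p,\qquad(\kappa\tilde\theta+\tfrac12\tilde u^2)_y=J(m)+p\tilde u .$$

On each vacuum interval, $\tilde u$ and $\kappa\tilde\theta+\frac12\tilde u^2$ are affine, so $\tilde\theta$ is concave. Thus $\tilde u$ and $\tilde\theta$ are bounded for $t\ge\delta$, and $\tilde\theta$ inherits the positive lower bound of $\theta$. Since $\|\tilde u_y\|_1\lesssim1+D^{1/2}$, (4.8) gives $\tilde u\in L^2(0,T;W^{1,1})$.

For smooth $\varphi$,

$$
\frac d{dt}\int\varphi(X)\,u\,dx=\int\big(\varphi'(X)u^2+\varphi(X)\sigma_x\big)dx=\int\varphi'(y)\big(\rho\tilde u^2-\sigma(m)\big)dy .
$$

This is the momentum equation. Replacing $(u,\sigma)$ by $(1,0)$ and by $(E,J)$ gives the equations of mass and energy. The data are attained because $m$, $\Psi$ and $\Phi$ converge uniformly as $t\to0$.

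Finally, the two sides of (6.1) are the total masses of the singular parts of $V(t)$ and $V_0$. These are comparable by (3.2). ∎

**Corollary 6.3.** *Consider a sequence of data satisfying (1.2) with fixed $a$ and $C_0$, and with $\int\theta_0^n\,d\rho_0^n$ bounded away from zero. Suppose that $(\rho_0^n,\rho_0^nu_0^n,\rho_0^nE_0^n)$ converges as measures to the conserved quantities of data satisfying (1.2). Then $(\rho^n,\rho^nu^n,\rho^nE^n)(t)$ converges as measures to the corresponding solution, for every $t>0$.*

*Proof.* The limit measures have no atoms. Hence $m_0^n$, $\Psi_0^n$ and $\Phi_0^n$ converge uniformly, and $V_0^n\rightharpoonup V_0$. The compactness argument of Theorem 4.4 uses only this convergence and the uniform bounds established there. Every subsequential limit is therefore a weak* solution with the limiting data, and is unique by Theorem 5.2. For $t>0$, the functions $X^n(t)$, $u^n(t)$ and $E^n(t)$ converge in $L^2$, which gives the claim. ∎

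### 6.2. Comparison to earlier results

Theorem 6.2 removes both the upper and the lower bound on the density from the uniqueness theorems of [6, 15], in the periodic setting. It replaces the $H^2$ regularity of [9] by (1.2). The estimate (6.1) is a quantitative form, for these data, of the non-formation of vacuum proved by Hoff and Smoller [5].

Our solutions satisfy (1.1) across the vacuum, which therefore transmits stress and heat. As Hoff and Serre observed [4], such solutions differ from those of a free boundary problem with stress-free edges. Corollary 6.3 identifies them as the limits of flows with positive density.

The Hölder condition in (1.2) provides the gain $\tau^\nu$ in (5.3), which outweighs the loss $\tau^{-2\varepsilon}$ caused by the weight. Our proof does not cover point masses, or densities that belong only to $L^1$ or $L\log L$.
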